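# Point perturbations on the modular surface miss almost all zeros of the zeta function

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

In [Hej], D. Hejhal explained why zeros of $\zeta(s)$ and $L(s,\chi_{-3})$ had turned up in H. Haas's numerical list of eigenvalues of the modular surface $X$. The corresponding functions solve the eigenvalue equation everywhere except at the corner $e^{2\pi i/3}$, where they have a logarithmic singularity. Y. Colin de Verdière [CdV] placed such solutions in the theory of self-adjoint extensions. He suggested removing the cusp forms from $L^2(X)$ and imposing a Dirichlet condition at the corner. This gives a self-adjoint *pseudo-Laplacian*, each of whose eigenvalues $\frac14+x^2$, $x>0$, comes from a zero $\frac12+ix$ of $\zeta(s)L(s,\chi_{-3})$. It is therefore a concrete candidate for a Hilbert–Pólya operator, and the question is how many of the zeros it accounts for.

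E. Bombieri and P. Garrett [BoG] made the construction rigorous and extended it to the Heegner points of any imaginary quadratic field. They saw no reason for the point spectrum to be large. Assuming the Riemann hypothesis and Montgomery's pair correlation conjecture, they showed that at most 94% of the zeros of $\zeta(s)$ can occur in it. To our knowledge this is the best bound available. It is conditional, and it leaves room for most of the zeros.

In this paper we prove unconditionally that the proportion is zero. We allow the Heegner points of finitely many fields and arbitrary self-adjoint boundary conditions. In every case the number of eigenvalues up to $\frac14+T^2$ is
$$O\big(T(\log T)^{4/5+\varepsilon}\big),$$
while the number of zeros up to height $T$ is of order $T\log T$.

Our approach comes from the work of J. Brüning and V. Geyler [BrG] on manifolds with thin horns. They express a point perturbation and its scattering matrix through Krein's $\mathcal Q$-matrix, and they read its levels from the phase of the wave reflected in a horn. Here the horn is the cusp, and each embedded eigenvalue forces one full turn of the reflection amplitude. Many turns require the imaginary part of the $\mathcal Q$-matrix to be comparable with the matrix itself on a large set. But the imaginary part is given by the *local* value of $|\zeta L|^2$, whereas the size of the matrix is bounded below, at most points, by the *mean* value of $|\zeta L|^2$. The mean value is much larger than the typical one.

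Sec. 1 collects known results, and Sec. 2 constructs the operators. In Sec. 3 we bound the number of eigenvalues by the scattering amplitude (Theorems 2 and 3). The main result is Theorem 4 in Sec. 4. Theorem 5 adds that the point spectrum is finite for extensions disjoint from the Friedrichs one, and that for a large discriminant $d$ the pseudo-Laplacian has no eigenvalue below $|d|^{1/5-\varepsilon}$. Examples are given in Sec. 5. We do not decide whether Colin de Verdière's operator has any eigenvalue at all.

## 1. Preliminaries

Scalar products are linear in the second argument. Throughout, $T$ is large and
$$\ell=\log T,\qquad \delta=1/\ell .$$
Implied constants may depend on $\varepsilon>0$, on the exponents of the norms used and, unless stated otherwise, on the discriminants. They never depend on the boundary condition.

Let $S$ be a closed, densely defined symmetric operator. A *boundary value space* for $S$ is a surjective linear map $(\Gamma_1,\Gamma_2):\mathcal D(S^*)\to\mathbb C^n\oplus\mathbb C^n$ such that
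$$\langle f|S^*g\rangle-\langle S^*f|g\rangle=\langle\Gamma_1f|\Gamma_2g\rangle-\langle\Gamma_2f|\Gamma_1g\rangle. \tag{1}$$

**Theorem A** (see [BrG, Sec. 1]). *The self-adjoint extensions of $S$ correspond bijectively to pairs $(V,B)$, where $V$ is a subspace of $\mathbb C^n$ and $B$ is a Hermitian operator in $V$. The extension is the restriction of $S^*$ given by*
$$\Gamma_1f\in V,\qquad P\,\Gamma_2f=B\,\Gamma_1f, \tag{2}$$
*where $P$ is the orthogonal projection onto $V$.*

Let $X=SL_2(\mathbb Z)\backslash\mathbb H$ and let $E_s$ be its Eisenstein series. Denote by $\mathcal H$ the orthogonal complement of the cusp forms in $L^2(X)$, and by $H_0$ the non-negative Laplacian in $\mathcal H$. For a fundamental discriminant $d<0$ put
$$\theta_d(f)=\sum_w f(w)/e_w .$$
Here $w$ runs over the Heegner points of discriminant $d$ in $X$, and $e_w$ is the order of the stabilizer of $w$ in $PSL_2(\mathbb Z)$.

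**Theorem B** ([Iwa], [Zag]). *The expansion*
$$f=\sqrt{3/\pi}\,f_0+\frac1{2\pi}\int_0^\infty\hat f(t)E_{1/2+it}\,dt$$
*identifies $\mathcal H$ with $\mathbb C\oplus L^2(\mathbb R_+,dt/2\pi)$, and $H_0$ with $0\oplus(\frac14+t^2)$. We have $E_s=\varphi(s)E_{1-s}$ with a scalar function $\varphi$, and*
$$\theta_d(E_s)=\Big(\frac{\sqrt{|d|}}2\Big)^{s}\,\frac{\zeta(s)L(s,\chi_d)}{\zeta(2s)} . \tag{3}$$

Besides the functional equation and the convexity bound for Dirichlet $L$-functions, we use the following facts. In them $s=\sigma+it$, and $c>0$ is a small absolute constant.

**Proposition C.**

(a) *If $\chi$ is primitive of conductor $q\ge1$, then $L(s,\chi)\ll_\varepsilon(q(1+|t|))^{1/6+\varepsilon}$ for $|\sigma-\frac12|\le c/\log(q(2+|t|))$.*

(b) *The bound $1/\zeta(s)\ll\log(2+|t|)$ holds for $\sigma\ge1-c/\log(2+|t|)$. For large $|t|$ it holds for $\sigma\ge1-(\log|t|)^{-3/4}$.*

(c) *The integral of $|\sum a_mm^{-it}|^2$ over any interval of length $T$ is $\ll\sum(T+m)|a_m|^2$.*

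(d) *If $f$ is holomorphic and rapidly decreasing in a closed vertical strip, then $\log\int|f(\sigma+it)|\,dt$ is convex in $\sigma$.*

Part (a) is proved on the critical line in [PY]. It extends by the functional equation and the Phragmén–Lindelöf principle. For (b) see [Tit, Chs. III and VI], for (c) see [MV], and for (d) see [HIP].

The next lemma is a form of the classical Kolmogorov–Smirnov inequality for analytic functions. Let $\Omega=\{z:\operatorname{Re}z>0,\ \operatorname{Im}z>0\}$. For a matrix-valued function $F$ put
$$[F]_p=\Big(\frac1T\int_{T/2}^{3T}\|F(x)\|^p\,dx\Big)^{1/p}.$$

**Lemma 1.** *Let $M$ be a holomorphic matrix function of order at most $n$ in $\Omega$, with $\operatorname{Im}M>0$. Put $z_0=i\delta+Te^{i\pi/4}$. Then for $0<p<1$*
$$[M(\cdot+i\delta)]_p\le C(p,n)\,\|M(z_0)\|.$$

**Proof.** By polarization it suffices to treat a scalar function $M$. Then $u=\operatorname{Re}(-iM)^p$ is harmonic, and
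$$\cos(\pi p/2)|M|^p\le u\le|M|^p .$$
The map $z\mapsto(z-i\delta)^2$ takes $i\delta+\Omega$ onto the upper half-plane, and $z_0$ to $iT^2$. Hence the harmonic measure at $z_0$ is at least $c\,dx/T$ on the segment $[T/2,3T]+i\delta$. Since $u$ is positive, $u(z_0)$ dominates its Poisson integral over this segment. ∎

## 2. Pseudo-Laplacians on the modular surface

Fix distinct negative fundamental discriminants $d_1,\dots,d_n$. Write $\theta_j=\theta_{d_j}$ and $\chi_j=\chi_{d_j}$, and let $\theta(f)$ be the column with entries $\theta_j(f)$. Put
$$h=\theta(1),\qquad \Theta(z)=\theta(E_{1/2+iz}),\qquad W(z)=\Theta(z)\Theta(-z)^{\mathsf T}.$$
For real $t$ we have $W(t)=\Theta(t)\Theta(t)^*\ge0$. By Theorem B, $W$ is even and $W(0)=0$.

We first bound the mean value of $W$ from below. The method, comparison with a short Dirichlet polynomial, is standard (cf. [RS]).

**Lemma 2.** *There is $c>0$ such that $\int_0^{2T}W(t)\,dt\ge c\,T\ell^2I$ for all large $T$.*

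**Proof.** Let $F(s)=\sum_jc_j\theta_j(E_s)$ with $\sum|c_j|^2=1$. We must show that $\int_0^{2T}|F(\frac12+it)|^2dt\gg T\ell^2$. By (3), for $\sigma>1$,
$$F(s)=\sum_\nu A_\nu\nu^{-s},\qquad \nu=2m/\sqrt{|d_j|},\qquad A_\nu=c_ja_j(m).$$
Here $a_j$ is multiplicative, $0\le a_j(m)\le2^{\omega(m)}$, and $a_j(p)=2$ if $\chi_j(p)=1$.

The numbers $|d_j|$ have different square-free parts, so $\nu$ determines $j$ and $m$. Moreover, all the $\nu^2$ are rational with a common denominator. Hence, with $Y=T^{1/8}$,
$$|\log(\nu/\nu')|\gg Y^{-2}\qquad\text{for }\nu\ne\nu',\ \nu'\le Y. \tag{4}$$
Put
$$F_Y(s)=\sum_{\nu\le Y}A_\nu\nu^{-s},\qquad \mathcal S=\sum_{\nu\le Y}|A_\nu|^2/\nu .$$

For $\tau\in[T/2,T]$ consider
$$\int_{\mathbb R}F(\tfrac12+it)\,\overline{F_Y(\tfrac12+it)}\,e^{-(t-\tau)^2/T}\,dt .$$
This is a contour integral of $F(s)\sum_{\nu'\le Y}\bar A_{\nu'}\nu'^{\,s-1}e^{(s-1/2-i\tau)^2/T}$. In $\frac12\le\sigma\le2$ the function $F$ grows polynomially. Its only possible pole there is $s=1$, where the Gaussian factor is $O(e^{-T/4})$. We move the contour to $\sigma=2$ and integrate termwise. The pair $(\nu,\nu')$ contributes
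$$\sqrt{\pi T}\,A_\nu\bar A_{\nu'}(\nu\nu')^{-1/2}(\nu'/\nu)^{i\tau}\exp\big(-\tfrac T4\log^2(\nu/\nu')\big).$$
By (4), the integral equals $\sqrt{\pi T}\,\mathcal S+o(1)$. The same holds with $F_Y$ in place of $F$.

Next we bound $\mathcal S$. Fix $j$ and put $Z=(Y/2)^{1/10}$. Give the weight $4^{\omega(m)}/m$ to each square-free $m$ composed of primes $p\le Z$ with $\chi_j(p)=1$. The total weight is $\prod(1+4/p)\asymp\ell^2$, by Mertens' theorem for progressions. The weighted mean of $\log m$ is at most $5\log Z$. So at least half of the weight lies on $m\le Y/2$, and $\mathcal S\gg\ell^2$.

The Cauchy–Schwarz inequality now gives
$$\int_{\mathbb R}|F(\tfrac12+it)|^2e^{-(t-\tau)^2/T}dt\gg\sqrt T\,\ell^2 .$$
The contribution of $t\notin[0,2T]$ is exponentially small. Integration over $\tau\in[T/2,T]$ completes the proof. ∎

Let $\mathcal H^r$ be the scale of spaces with norms $\|(H_0+1)^{r/2}f\|$. Elements of $\mathcal H^2=\mathcal D(H_0)$ are continuous, and for them
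$$\theta(f)=\sqrt{3/\pi}\,hf_0+\frac1{2\pi}\int_0^\infty\Theta(t)\hat f(t)\,dt .$$
By Proposition C, $|\Theta(t)|^2\ll(1+|t|)^{2/3+\varepsilon}$. Hence this formula extends $\theta$ continuously to $\mathcal H^1$, that is, $\theta_j\in\mathcal H^{-1}$. By Lemma 2, no non-trivial combination $\theta\cdot a=\sum a_j\theta_j$ lies in $\mathcal H$. Therefore the restriction $S$ of $H_0$ to
$$\{f\in\mathcal H^2:\ \theta(f)=0\}$$
is closed, symmetric and densely defined.

**Definition.** A *pseudo-Laplacian* is a self-adjoint extension $H$ of $S$.

**Lemma 3.** *The domain of $S^*$ consists of those $f\in\mathcal H^1$ for which $H_0f-\theta\cdot a\in\mathcal H$ with some, necessarily unique, $a\in\mathbb C^n$. For such $f$ we have $S^*f=H_0f-\theta\cdot a$. The maps $\Gamma_1f=a$, $\Gamma_2f=\theta(f)$ form a boundary value space for $S$.*

**Proof.** The equality $S^*f=g$ means that $H_0f-g\in\mathcal H^{-2}$ annihilates the kernel of $\theta$ in $\mathcal H^2$. Equivalently, $H_0f-g=\theta\cdot a$ for some $a$, and then $f\in\mathcal H^1$. The symmetry of $H_0:\mathcal H^1\to\mathcal H^{-1}$ gives (1). Elements of $\mathcal H^2$ give all the pairs $(0,b)$, and $\Gamma_1(H_0+1)^{-1}\theta\cdot a=a$. So the map $(\Gamma_1,\Gamma_2)$ is onto. ∎

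Thus $H$ is given by (2). The Friedrichs extension corresponds to $V=\mathbb C^n$, $B=0$. For $n=1$ this is the operator of [CdV] and [BoG]. The case $V=\{0\}$ gives $H_0$, and we exclude it from now on.

Write $\lambda=\frac14+z^2$ with $z\in\Omega$. The Krein $\mathcal Q$-matrix is defined by $Q(z)a=\Gamma_2(H_0-\lambda)^{-1}\theta\cdot a$, so that
$$Q(z)=-\frac{3\,hh^{\mathsf T}}{\pi\lambda}+\frac1{2\pi}\int_0^\infty\frac{W(t)\,dt}{t^2-z^2}. \tag{5}$$
Put
$$A(z)=PQ(z)|_V-B,\qquad D(z)=\det A(z).$$

Since $W$ is real-analytic, $Q$ continues analytically across the half-axis $z>0$. It also continues meromorphically to a neighbourhood of $z=0$. Indeed, $W$ is even, and so
$$\int_{-1}^1\frac{W(t)\,dt}{t^2-z^2}=\frac1z\int_{-1}^1\frac{W(t)\,dt}{t-z}.$$

By Lemma 2, $\operatorname{Im}A>0$ in $\Omega$. More precisely, (5) gives $\operatorname{Im}Q(z)\ge c\,\operatorname{Im}(z^2)\,T^{-3}\ell^2I$ for $z\in\Omega$, $|z|\le4T$. Consequently,
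$$\|A(z)^{-1}\|\ll\frac{T^3}{\ell^2\,\operatorname{Im}(z^2)}\qquad(z\in\Omega,\ |z|\le4T). \tag{6}$$

For $n=1$ and the Friedrichs extension, the following criterion is in [BoG].

**Theorem 1.** *Let $x>0$. The map $\Gamma_1$ is an isomorphism of $\operatorname{Ker}(H-\frac14-x^2)$ onto*
$$\{a\in V:\ \Theta(-x)^{\mathsf T}a=0,\ \ A(x)a=0\}.$$
*In particular, the multiplicity of the eigenvalue $\frac14+x^2$ is at most the order of the zero of $D$ at $x$. Every bounded interval contains only finitely many eigenvalues of $H$.*

**Proof.** Let $\lambda=\frac14+x^2$. By Lemma 3, $S^*f=\lambda f$ means that $(H_0-\lambda)f=\theta\cdot a$, that is,
$$f_0=-\sqrt{3/\pi}\;h^{\mathsf T}a/\lambda,\qquad \hat f(t)=\Theta(-t)^{\mathsf T}a/(t^2-x^2).$$
This defines an element of $\mathcal H^1$ if and only if $\Theta(-x)^{\mathsf T}a=0$. In that case $\theta(f)=Q(x)a$, and (2) reads $a\in V$, $A(x)a=0$.

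The function $D$ is meromorphic near $[0,\infty)$ and does not vanish identically, so its zeros there are isolated. The multiplicity of the point $\frac14$ is at most $n$, because $\Gamma_1$ is injective on its eigenspace. Finally, the resolvents of $H$ and $H_0$ differ by an operator of rank at most $n$. So $H$ has at most $n+1$ eigenvalues below $\frac14$. ∎

## 3. The scattering amplitude and embedded eigenvalues

Denote by $N_H[T,2T]$ the number of eigenvalues $\frac14+x^2$ of $H$ with $T\le x\le2T$, counted with multiplicity. Put
$$\Sigma(z)=D(z)\big/\overline{D(\bar z)} .$$
The numerator and the denominator vanish to the same order at real points. Hence $\Sigma$ is analytic and unimodular on the half-axis $x>0$. We write $\Sigma(x)=e^{2i\Phi(x)}$ with a real-analytic function $\Phi$.

By the Birman–Krein formula, $\Sigma^{-1}$ is the amplitude of reflection in the cusp for $H$ relative to $H_0$. We shall use only the definition. The next statement is a form of Levinson's theorem, and it plays the role of [BrG, Theorem 7].

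**Theorem 2.** $\ \pi N_H[T,2T]\le\Phi(2T)-\Phi(T)+\pi n$.

**Proof.** For $z\in\Omega$ the eigenvalues of $A(z)$ lie in the upper half-plane. So $D$ has a continuous argument in $\Omega$ with values in $(0,\pi n)$.

Consider the boundary value of this argument on the real axis. Between the zeros of $D$ its derivative is $\Phi'$. At a zero of order $m$ it jumps by $-\pi m$. Take $a<T$ and $b>2T$ with $D(a)D(b)\ne0$. If $D$ has $Z$ zeros in $(a,b)$, counted with multiplicity, then
$$\Phi(b)-\Phi(a)-\pi Z\ge-\pi n .$$
By Theorem 1, $Z\ge N_H[T,2T]$. Now let $a\uparrow T$ and $b\downarrow2T$. ∎

To estimate the increment of $\Phi$ we continue $\Sigma$ below the axis. By (3) and Proposition C(b), the functions $\Theta(\pm z)$ are holomorphic and $O(T^2)$ in the rectangle
$$T/2\le\operatorname{Re}z\le3T,\qquad|\operatorname{Im}z|\le\delta .$$
On the real axis (5) gives $Q-Q^*=iW(x)/(2x)$. Hence in the lower half of the rectangle
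$$Q(z)=Q(\bar z)^*+\frac{i}{2z}\,\Theta(z)\Theta(-z)^{\mathsf T}.$$
The last term has rank at most one, and $A(\bar z)$ is invertible. Therefore
$$\Sigma(z)=1+\frac i{2z}\,\Theta(-z)^{\mathsf T}\big[A(\bar z)^*\big]^{-1}P\,\Theta(z). \tag{7}$$
Thus $\Sigma$ is holomorphic in the closed lower half of the rectangle. For $T/2\le x\le 3T$ and $0<\eta\le\delta$ it satisfies
$$|\Sigma(x-i\eta)|\le1+T^{-1}\,|\Theta(x-i\eta)|\,|\Theta(-x+i\eta)|\,\|A(x+i\eta)^{-1}\|. \tag{8}$$

The following estimate is a one-sided variant of Littlewood's lemma.

**Theorem 3.** *For all large $T$ and every pseudo-Laplacian $H$,*
$$N_H[T,2T]\le n+1+\frac{\ell}{2\pi}\int_{T/2}^{3T}\log^+|\Sigma(x-i\delta)|\,dx .$$

**Proof.** The function $u(x,\eta)=\log^+|\Sigma(x-i\eta)|$ is continuous and subharmonic, and $u(x,0)=0$. By (6) and (8),
$$u(x,\eta)\ll\ell+\log(1/\eta).$$
Choose a smooth function $\psi$ supported in $(T/2,3T)$ with $0\le\psi\le1$, $\psi=1$ on $[T,2T]$ and $|\psi''|\ll T^{-2}$. Put
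$$I(\eta)=\int\psi(x)u(x,\eta)\,dx .$$
In the sense of distributions on $(0,\delta)$,
$$I''(\eta)\ge-\int\psi''u\,dx\ge-CT^{-1}\big(\ell+\log(1/\eta)\big)=:-g(\eta).$$

Let $g_2$ solve $g_2''=g$ with $g_2(0)=g_2'(0)=0$. Then $I+g_2$ is convex on $[0,\delta]$ and vanishes at $0$. Since $g_2(\delta)/\delta\ll1/T$, we get
$$I(\delta)/\delta+O(1/T)\ge\lim_{\eta\downarrow0}I(\eta)/\eta .$$
By the Cauchy–Riemann equations, $\partial_\eta\log|\Sigma(x-i\eta)|=2\Phi'(x)$ at $\eta=0$. So the limit equals
$$\int\psi\,\max(2\Phi',0)\,dx\ \ge\ 2\big(\Phi(2T)-\Phi(T)\big).$$
It remains to apply Theorem 2. ∎

## 4. The number of eigenvalues

We now show that $W$ is typically much smaller than its mean value. For $\zeta(s)$ on the critical line, the next bound is due to K. Ramachandra and D. R. Heath-Brown. We follow the argument of [HB], since we need the bound near the line and for characters.

**Lemma 4.** *Let $\chi$ be a real primitive character, possibly the trivial one. Uniformly for $|\sigma-\frac12|\le\delta$,*
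$$\int_0^{3T}|L(\sigma+it,\chi)|\,dt\ll T\ell^{1/4}.$$

**Proof.** Write $L=L(\cdot,\chi)$ and $M=T\ell^{1/4}$. For $\frac14\le\sigma\le2$ put
$$G(s)=\frac{s-1}{s+1}\,e^{s^2/T^2},\qquad \|f\|_\sigma=\int_{\mathbb R}|(fG)(\sigma+it)|\,dt .$$
We have $|G|\ll e^{-t^2/T^2}$ in this strip, and $|G|\asymp e^{-t^2/T^2}$ for $\sigma\le\frac34$. Let $J=\|L\|_{1/2}$ and $\kappa=\alpha/\ell$, where $0\le\alpha\le\alpha_0$. Below, the constants $C$ do not depend on $\alpha_0$, provided $T$ is large in terms of $\alpha_0$.

The functional equation gives $|L(\frac12-\kappa+it)|\ll(1+|t|)^\kappa|L(\frac12+\kappa+it)|$. The range $|t|>T\ell$ contributes $O(1)$ to the norms. Hence
$$\|L\|_{1/2-\kappa}\le Ce^{\alpha}\|L\|_{1/2+\kappa}+C, \tag{9}$$
and by Proposition C(d),
$$J\le Ce^{\alpha/2}\|L\|_{1/2+\kappa}+C. \tag{10}$$

Let $b(m)\ge0$ be the Dirichlet coefficients of $\zeta^{1/2}$, and put
$$R(s)=\sum_{m\le T}b(m)\chi(m)m^{-s}.$$
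By Proposition C(c), for $\frac12\le\sigma\le\frac34$,
$$\|R^2\|_\sigma\ll T\sum_{m\le T}\frac{b(m)^2}m\ll T\prod_{p\le T}\Big(1+\frac1{4p}+O(p^{-2})\Big)\ll M .$$
The coefficients of $L-R^2$ vanish for $m\le T$ and have modulus at most $1$ otherwise. Therefore $\|L-R^2\|_{\sigma}\ll1$ at $\sigma=2$.

Apply Proposition C(d) to $(L-R^2)G$ between $\sigma=\frac12$ and $\sigma=2$. Since $M\ge T$, this gives
$$\|L\|_{1/2+\kappa}\le CM+C(J+M)^{1-2\kappa/3}\le CM+Ce^{-2\alpha/3}(J+M). \tag{11}$$
By (10) and (11),
$$J\le Ce^{-\alpha/6}J+Ce^{\alpha/2}M .$$
A sufficiently large constant $\alpha$ yields $J\ll M$. Finally, (11) and (9) with $0\le\alpha\le1$ prove the lemma. ∎

**Lemma 5.** *Let $G_T(x)=|\Theta(x-i\delta)|\,|\Theta(-x+i\delta)|$. Then $[G_T]_k\ll\ell$ for $0<k<\frac14$.*

**Proof.** Let $s=\frac12\pm\delta+ix$ with $T/2\le x\le3T$. We claim that for every positive integer $m$
$$\int_{T/2}^{3T}|\zeta(2s)|^{-2m}dx\ll_mT. \tag{12}$$
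If $\mu_m(r)$ are the Dirichlet coefficients of $\zeta^{-m}$, then
$$\sum_r\mu_m(r)r^{-2s}e^{-r/T}=\frac1{2\pi i}\int_{\operatorname{Re}v=2}\zeta(2s+v)^{-m}\,\Gamma(v)\,T^v\,dv .$$
Move the part $|\operatorname{Im}v|\le\ell^2$ of the contour to $\operatorname{Re}v=-\frac12\ell^{-3/4}$. By Proposition C(b), the right-hand side equals $\zeta(2s)^{-m}+o(1)$. Proposition C(c), applied to the left-hand side, gives (12).

By (3),
$$|\theta(E_s)|\ll|\zeta(s)|\cdot\sum_j|L(s,\chi_j)|\cdot|\zeta(2s)|^{-1}.$$
Raise this to the power $2k$ and apply Hölder's inequality with the exponents $\frac1{2k}$, $\frac1{2k}$, $\frac1{1-4k}$. Lemma 4 and (12) give
$$\int_{T/2}^{3T}|\theta(E_s)|^{2k}dx\ll T\ell^{k}.$$
The two factors of $G_T$ are the values of $|\theta(E_s)|$ for the two choices of sign. The Cauchy–Schwarz inequality completes the proof. ∎

**Theorem 4.** *For every $\varepsilon>0$ there are $C$ and $T_0$, depending only on $\varepsilon$ and $d_1,\dots,d_n$, such that every pseudo-Laplacian $H$ satisfies*
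$$N_H[T,2T]\le C\,T(\log T)^{4/5+\varepsilon}\qquad(T\ge T_0).$$
*Consequently, $H$ has $O\big(T(\log T)^{4/5+\varepsilon}\big)$ eigenvalues not exceeding $\frac14+T^2$.*

**Proof.** The matrix $-A^{-1}$ has positive imaginary part in $\Omega$. At the point $z_0$ of Lemma 1 we have $\operatorname{Im}(z_0^2)\ge T^2$. Lemma 1 and (6) therefore give
$$\big[T^{-1}A(\cdot+i\delta)^{-1}\big]_p\ll\ell^{-2}\qquad(0<p<1). \tag{13}$$

Let $0<r<\frac15$. Choose $k<\frac14$ and $p<1$ with $\frac1r=\frac1k+\frac1p$. By Hölder's inequality, Lemma 5 and (13), the function
$$U(x)=T^{-1}G_T(x)\,\|A(x+i\delta)^{-1}\|$$
satisfies $[U]_r\ll\ell\cdot\ell^{-2}=\ell^{-1}$.

By (8),
$$\log^+|\Sigma(x-i\delta)|\le\log(1+U(x))\le U(x)^r/r .$$
Theorem 3 now gives $N_H[T,2T]\ll T\ell^{1-r}$, which is the first assertion. The second follows by dyadic summation and the last statement of Theorem 1. ∎

By Selberg's theorem [Tit, Ch. X], $\zeta(s)$ has $\gg T\log T$ distinct zeros on the critical line up to height $T$. Hence we obtain the following.

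**Corollary.** *Let $H$ be any pseudo-Laplacian. Among the distinct zeros $\rho$ of $\zeta(s)$ with $0<\operatorname{Im}\rho\le T$, the proportion for which $\rho(1-\rho)$ is an eigenvalue of $H$ is $O\big((\log T)^{-1/5+\varepsilon}\big)$. The same holds for the zeros of $\zeta(s)L(s,\chi_j)$.*

**Remark 1.** The exponent $\frac45$ comes from treating $\zeta$ and $L$ separately in Lemma 5. Given the joint bound $\int_0^{3T}|\zeta(s)L(s,\chi_j)|\,dt\ll T\ell^{1/2}$ for $|\sigma-\frac12|\le\delta$, Lemma 5 would hold for $k<\frac12$. The same proof would then give the exponent $\frac23+\varepsilon$.

In two situations formula (5) excludes eigenvalues directly. Note that $B$ is invertible exactly when the domains of $H$ and of the Friedrichs extension intersect in $\mathcal D(S)$, that is, when the two extensions are disjoint.

**Theorem 5.** (a) *If $B$ is invertible, then $H$ has only finitely many eigenvalues.*

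(b) *Let $n=1$ and let $H$ be the Friedrichs extension. For every $\varepsilon>0$ and $|d|\ge d_0(\varepsilon)$, the operator $H$ has no eigenvalue below $|d|^{1/5-\varepsilon}$. In particular, a given zero of $\zeta(s)$ gives an eigenvalue for at most finitely many $d$.*

**Proof.** Here implied constants depend only on $\varepsilon$ and $n$, and we put $|d|=\max|d_j|$. By (3), Proposition C(a),(b) and Cauchy's estimates,
$$\|W(t)\|+\|W'(t)\|+\|W''(t)\|\ll|d|^{5/6+\varepsilon}(1+|t|)^{2/3+\varepsilon}.$$
We claim that for $x\ge0$
$$K(x):=\frac1{2\pi}\,\mathrm{p.v.}\!\int_0^\infty\frac{W(t)\,dt}{t^2-x^2}\ll|d|^{5/6+\varepsilon}(1+x)^{-1/3+\varepsilon}. \tag{14}$$
For $x\ge1$, use the bound for $W'$ on $|t-x|\le\frac12$ and the bound for $W$ elsewhere. For $x\le1$, replace $W(t)$ by $W(t)-W(x)$, which does not change the integral. Since $W$ is even, for $t\le2$ we have
$$\|W(t)-W(x)\|\le|t^2-x^2|\max_{[0,2]}\|W''\| .$$
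This proves (14).

If $\lambda=\frac14+x^2$, $x>0$, is an eigenvalue, then by Theorem 1 there is a non-zero $a\in V$ with
$$P\Big(K(x)-\frac{3\,hh^{\mathsf T}}{\pi\lambda}\Big)a=Ba .$$
The matrix in parentheses tends to zero as $x\to\infty$. Together with Theorem 1, this proves (a).

In case (b) the last equation reads $3h^2/(\pi\lambda)=K(x)$. Siegel's theorem gives $h\gg|d|^{1/2-\varepsilon}$. With (14) we obtain $\lambda\gg|d|^{1/5-\varepsilon}$.

For an eigenvalue $\lambda\in(0,\frac14]$, the condition $\theta(f)=0$ gives in the same way $12h^2/\pi\le K(0)$. This is impossible for large $|d|$. Finally, $H\ge0$, and $0$ is not an eigenvalue because $\theta(1)\ne0$. ∎

The constant $d_0(\varepsilon)$ is ineffective. The proof of Theorem 4 does not use Siegel's theorem.

## 5. Three examples

**(1) The corner of the fundamental domain.** Let $n=1$, $d=-3$, $V=\mathbb C$ and $B=0$. Then $\theta(f)=\frac13f(e^{2\pi i/3})$, and $H$ is Colin de Verdière's operator. Write $\zeta_k(s)=\zeta(s)L(s,\chi_{-3})$. By Theorem 1, the number $\frac14+x^2$ with $x>0$ is an eigenvalue if and only if $\zeta_k(\frac12+ix)=0$ and
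$$\frac{\sqrt3}{4\pi}\int_0^\infty\Big|\frac{\zeta_k(\frac12+it)}{\zeta(1+2it)}\Big|^2\frac{dt}{t^2-x^2}=\frac1{3\pi(\frac14+x^2)} .$$
By Theorem 4, this identity holds at no more than $O\big(T(\log T)^{4/5+\varepsilon}\big)$ of the zeros up to height $T$. Whether it holds at any zero remains open.

**(2) Combinations of Heegner distributions.** Let $\vartheta=\sum\nu_j\theta_{d_j}$ with real $\nu_j$, not all zero. The operator defined by the Dirichlet form on $\{f\in\mathcal H^1:\vartheta(f)=0\}$ corresponds to $V=\mathbb C\nu$, $B=0$. By (3), every zero of $\zeta(s)$ on the critical line is a zero of $\vartheta(E_s)$, so one may hope to capture these zeros by tuning the coefficients. The constants in Theorem 4 do not depend on $\nu$. Hence no choice of the coefficients captures a positive proportion of the zeros.

**(3) A closed horocycle.** Replace $\theta$ by the mean value over the horocycle at height $a>1$. Then
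$$\theta(E_s)=a^s+\varphi(s)a^{1-s}.$$
*Every* zero $\frac12+ix$, $x>0$, of this function gives an eigenvalue of the Friedrichs extension, with a truncated Eisenstein series as eigenfunction [LP], [CdV]. There are about $\pi^{-1}T\log T$ such zeros up to height $T$. Here $0\le W\le4a$, and the typical value of $W$ is comparable with its mean. So Theorem 4 is not a general property of extensions with finite deficiency indices. It rests on the gap between Lemmas 2 and 5, which comes from the Euler product.

## References

[BoG] E. Bombieri, P. Garrett, *Designed pseudo-Laplacians*, arXiv:2002.07929.

[BrG] J. Brüning, V. Geyler, *Scattering on compact manifolds with infinitely thin horns*, J. Math. Phys. **44** (2003), 371–405.

[CdV] Y. Colin de Verdière, *Pseudo-laplaciens I, II*, Ann. Inst. Fourier **32** (1982), 275–286; **33** (1983), 87–113.

[HB] D. R. Heath-Brown, *Fractional moments of the Riemann zeta-function*, J. London Math. Soc. (2) **24** (1981), 65–78.

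[Hej] D. Hejhal, *Some observations concerning eigenvalues of the Laplacian and Dirichlet L-series*, in: Recent Progress in Analytic Number Theory, Vol. 2, Academic Press, 1981, 95–110.

[HIP] G. H. Hardy, A. E. Ingham, G. Pólya, *Theorems concerning mean values of analytic functions*, Proc. Roy. Soc. London A **113** (1927), 542–569.

[Iwa] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., Amer. Math. Soc., 2002.

[LP] P. Lax, R. Phillips, *Scattering Theory for Automorphic Functions*, Princeton Univ. Press, 1976.

[MV] H. L. Montgomery, R. C. Vaughan, *Hilbert's inequality*, J. London Math. Soc. (2) **8** (1974), 73–82.

[PY] I. Petrow, M. P. Young, *The fourth moment of Dirichlet L-functions along a coset and the Weyl bound*, Duke Math. J. **172** (2023), 1879–1960.

[RS] Z. Rudnick, K. Soundararajan, *Lower bounds for moments of L-functions*, Proc. Natl. Acad. Sci. USA **102** (2005), 6837–6838.

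[Tit] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford Univ. Press, 1986.

[Zag] D. Zagier, *Eisenstein series and the Riemann zeta-function*, in: Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Springer, 1981, 275–301.
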